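\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
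\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{\bf On O'Grady's tenfold as a factor of a moduli space\\ of $E_6$-bundles on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a component of the moduli space of stable $E_6$-bundles on a sextic K3 surface $X$ is birational to the product of $X$ with a hyperk\"ahler manifold of OG10 type. Hence bundles with exceptional holonomy can have a moduli space with a smooth projective symplectic model. Hence also, in contrast with vector bundles, moduli spaces of principal bundles on a K3 surface need not be birational to primitive symplectic varieties. As an application, we describe topologically a dense open part of a component of the space of $E_6$-instantons of charge 7 for every generic Ricci-flat K3 metric.
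\end{abstract}

\section{Introduction}

Moduli spaces of vector bundles on K3 surfaces are the main source of holomorphic symplectic varieties. For a generic polarization, a positive-dimensional moduli space of stable bundles is open in a \emph{primitive symplectic variety}. In particular, its smooth projective models carry a single holomorphic 2-form up to scalar (\cite{Muk}, \cite{Yos}, \cite{PR}). When the compactification by sheaves is smooth or has a symplectic resolution, one obtains a manifold of $K3^{[n]}$ type or a deformation of O'Grady's tenfold (\cite{OG}, \cite{KLS}).

Mukai's symplectic form is also defined on moduli spaces of principal bundles with any simple structure group $G$. These spaces were compactified in \cite{GS} and \cite{Bal}, and they are non-empty when the second Chern class is large \cite{Bal}. For orthogonal and symplectic groups, new compactifications were recently proposed in \cite{Bu}, with K3 surfaces among the motivating cases. The theory for vector bundles raises two questions.
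\begin{itemize}
\item[(A)] Is a moduli space of stable $G$-bundles on a K3 surface always birational to a primitive symplectic variety?
\item[(B)] Can such a space be birational to a \emph{smooth} projective symplectic variety when $G$ is exceptional and the bundles do not reduce to a smaller group?
\end{itemize}
For flat bundles on an abelian surface, Bryan, Donagi and Leung showed that exceptional groups never lead to a hyperk\"ahler resolution \cite{BDL}. For K3 surfaces, we are not aware of an earlier answer to either question. We answer both with one example.

From now on, $G$ is the adjoint group of type $E_6$. The \emph{charge} of a $G$-bundle $E$ on a surface is $c_2(\ad E)/24$. Let $X\subset\bP^4$ be a very general intersection of a quadric of rank 4 and a cubic. The two families of planes in the quadric cut out two pencils of plane cubics on $X$, whose classes we call $f$ and $f'$.

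\begin{thm}\label{main}
Let $N$ be a large integer, and let $\cM$ be the moduli space of $G$-bundles of charge $7$ on $X$ whose adjoint bundle is slope-stable for $f'+Nf$. Then $\cM$ is smooth of dimension $12$. It has a connected component $M$ which is birational to
$$X\times Y,$$
where $Y$ is a projective hyperk\"ahler manifold of OG10 type.
\end{thm}

Stability of the adjoint bundle means that the holonomy group is the whole compact form of $G$. Since $h^{2,0}(X\times Y)=2$, we obtain the following.

\begin{cor}
The answer to (A) is negative and the answer to (B) is positive.
\end{cor}

In particular, a general bundle of $M$ determines a point of $X$. Moduli spaces on abelian surfaces split off a factor because of translations, but here there is no continuous symmetry. The factor comes from the base curve of a pencil of cubic surfaces.

The relation between $E_6$-bundles on elliptic fibrations, families of cubic surfaces and intermediate Jacobians is due to Friedman, Morgan and Witten \cite{FMW}. See also Kanev \cite{Kan}, Curio--Donagi \cite{CD} and Friedman--Morgan \cite{FM}. We apply it to Lefschetz pencils on the cubic threefolds which contain $X$. By itself, this relation describes a moduli space only as a torsor under a family of abelian varieties, whose class is governed by the gerbe of Donagi and Gaitsgory \cite{DG}. We determine the torsor by proving that this gerbe is trivial on the space of cubic surfaces (Proposition \ref{neutral}). The manifold $Y$ is then found with the results of Laza--Sacc\`a--Voisin \cite{LSV} and Koll\'ar--Laza--Sacc\`a--Voisin \cite{KLSV}.

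Chains of twistor lines carry the topological content of Theorem \ref{main} to other K3 surfaces. Let $K$ be the compact form of $G$. We call a Ricci-flat metric on a K3 surface \emph{generic} if no non-zero integral class is anti-self-dual.

\begin{thm}\label{instantons}
Consider a K3 surface with a generic Ricci-flat metric, and a $K$-bundle of charge $7$ on it which does not lift to the universal cover of $K$. The moduli space of anti-self-dual connections with holonomy $K$ on this bundle has a connected component homeomorphic to $M$. In particular, a dense open subset of this component is homeomorphic to a Zariski open subset of $X\times Y$.
\end{thm}

We do not determine whether these moduli spaces have further components.

Section \ref{reminders} collects the material that we need on principal bundles, cameral covers and cubic surfaces. The triviality of the gerbe is shown in Section \ref{gerbe}. Section \ref{proof} contains the proof of Theorem \ref{main}, and Section \ref{appli} that of Theorem \ref{instantons}.

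\section{Reminder on principal bundles and cubic surfaces}\label{reminders}

\subsection{Moduli of principal bundles}\label{moduli}

Let $X$ be a polarized K3 surface. The $G$-bundles $E$ of given charge such that $\ad E$ is slope-stable form a quasi-projective moduli space \cite{GS}. An automorphism of such a bundle acts on the Lie algebra bundle $\ad E$ by a scalar, so it is trivial. Hence there is a universal bundle $\mathcal E$. Since $H^0(\ad E)=H^2(\ad E)=0$, the moduli space is smooth of dimension
\begin{equation}\label{dimension}
-\chi(\ad E)=c_2(\ad E)-156.
\end{equation}

\begin{lem}\label{uniruled}
No component of this moduli space is uniruled.
\end{lem}
\begin{proof}
Mukai's 2-form is non-degenerate by Serre duality. Up to a constant, it is the image of the 2-form of $X$ under the correspondence $\ch_2(\ad\mathcal E)$ (see \cite[Chapter 10]{HL}). Algebraic cycles extend to compactifications, so the form extends to a smooth projective model. Its top power is a non-zero canonical form there.
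\end{proof}

For fixed rank and Chern classes, slope-stability depends only on the chamber of the K\"ahler class. The walls are the hyperplanes $\xi^\perp$ with $\xi\in\Pic X$ and $-c\leq\xi^2<0$, where $c$ depends only on these invariants (\cite[Section 4.C]{HL}, \cite[Proposition 3.2]{PT}).

\subsection{Cameral covers}\label{cameral}

Let $I$ be the Picard lattice of a smooth cubic surface and let $h\in I$ be the hyperplane class. The lattices
$$R:=h^\perp\quad\text{and}\quad P:=I/\Z h=\Hom(R,\Z)$$
are the character and cocharacter lattices of a maximal torus $T\subset G$. We write $\ft$ for its Lie algebra and $W$ for the Weyl group, which is the stabilizer of $h$ in $O(I)$.

A \emph{cameral cover} $\widetilde Z\to Z$ is a $W$-cover which is \'etale locally a pull-back of $\ft\to\ft/W$. All our cameral covers are reduced. An \emph{abstract Higgs bundle} on $Z$ is a $G$-bundle $E$ with a subbundle $\fc\subset\ad E$ whose fibres are centralizers of regular elements. The Borel subalgebras containing the fibres of $\fc$ form a cameral cover. On this cover $E$ has a tautological Borel reduction, and hence an associated $T$-bundle.

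Given a cameral cover, let $J$ be the sheaf on $Z$ of $W$-equivariant maps $t:\widetilde Z\to T$ such that, for every root $\alpha$, we have $\alpha(t)=1$ on the fixed locus of the reflection $s_\alpha$.

\begin{thm}[\cite{DG}, Theorem 4.4]\label{DG}
Abstract Higgs bundles, together with an identification of their cameral cover with $\widetilde Z$, form a gerbe on $Z$ banded by $J$. Twisting such a bundle by a $J$-torsor multiplies the associated $T$-bundle on $\widetilde Z$ by the induced $T$-torsor.
\end{thm}

The sheaf $J$ is represented by the smooth affine commutative group scheme of regular centralizers, whose formation commutes with base change (\cite{DG}, \cite[Section 2]{Ngo}). Its fibres are connected because $G$ is adjoint. We have $\Lie J=(\ft\otimes\cO_{\widetilde Z})^W\simeq\fc$.

We denote by $\sI$, $\sR$ and $\sP$ the sheaves on $Z$ of locally constant equivariant maps from $\widetilde Z$ to $I$, $R$ and $P$. In the analytic topology there is an exponential sequence
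\begin{equation}\label{exp}
0\to\sP\to\Lie J\to J\to0.
\end{equation}

\begin{rmk}\label{sign}
Every coroot is primitive in $P$, so $T^{s_\alpha}=\ker\alpha$. The condition $\alpha(t)=1$ in the definition of $J$ is therefore automatic.
\end{rmk}

\subsection{Cubic surfaces}\label{cubics}

A \emph{marking} of a smooth cubic surface $S$ is an isometry $I\to\Pic S$ which preserves $h$. If $F\subset S$ is a smooth plane section, the \emph{period} of the marked pair $(S,F)$ is the restriction map $\psi:R\to\Pic^0F$. The following Torelli theorem is classical.

\begin{lem}\label{Torelli}
Let $(S,F)$ and $(S',F)$ be marked pairs with the same curve $F$ and the same period. There is a unique isomorphism $S\to S'$ which respects the markings. It maps $F$ to $F$ by a translation.
\end{lem}
\begin{proof}
The marking presents $S$ as the blow-up of $\bP^2$ at six points $x_1,\dots,x_6$ of $F$, where $F$ is embedded by a line bundle $L$ of degree 3. The period records the classes $x_i-x_j$ and $L(-x_1-x_2-x_3)$. These determine $(L,x_1,\dots,x_6)$ up to translation. Uniqueness holds because an automorphism of $\bP^2$ fixing the six points is trivial.
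\end{proof}

Let $\mathcal V$ be the tautological bundle of rank 4 on the space $\check\bP^4$ of hyperplanes of $\bP^4$. A point of the total space of $\Sym^3\mathcal V^\vee$ is a hyperplane together with a cubic form on it.

\begin{defi}
We denote by $\cC\subset\Sym^3\mathcal V^\vee$ the open set of forms whose zero surface is smooth or has singularities of type $A_1$, $2A_1$ or $A_2$. We denote by $p:\cS_{\cC}\to\cC$ the universal surface.
\end{defi}

The space of cubic forms is versal for the singularities of any cubic surface with rational double points, and the complement of $\cC$ has codimension 3 (see \cite{BW} and \cite[Chapter 9]{Dol}). Let $\widetilde\cC$ be the normalization of $\cC$ in the $W$-cover of markings of its smooth members.

\begin{lem}\label{direct}
The cover $\widetilde\cC\to\cC$ is cameral. For $i=0,\dots,4$, the sheaves $R^ip_*\Z$ are $\Z,0,\sI,0,\Z$. Moreover there is an exact sequence
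\begin{equation}\label{IP}
0\to\Z h\to\sI\to\sP\to0.
\end{equation}
\end{lem}
\begin{proof}
Let $z\in\cC$. The vanishing cycles at $z$ span a root lattice $R_z\subset R$ of rank at most 2. It is primitive, and its Weyl group $W_z$ is a parabolic subgroup of $W$. By versality and Brieskorn's simultaneous resolution, the cover is locally induced from the quotient of $R_z\otimes\C$ by $W_z$. Hence it is cameral.

Up to homotopy, the surface $S_z$ is obtained from a smooth one by collapsing the vanishing spheres. So $H^2(S_z,\Z)=R_z^\perp=I^{W_z}$. The group $H^3(S_z,\Z)$ is the cokernel of $I\to R_z^\vee$, which vanishes because $R_z$ is primitive. The other degrees are clear.

Finally, let $x\in I$ be $W_z$-invariant modulo $h$. For $w\in W_z$ we have $wx-x\in\Z h\cap R=0$. This gives the surjectivity in (\ref{IP}).
\end{proof}

\section{A Higgs bundle on the space of cubic surfaces}\label{gerbe}

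\begin{prop}\label{neutral}
There is an algebraic abstract Higgs bundle $E_0$ on $\cC$ with cameral cover $\widetilde\cC$.
\end{prop}
\begin{proof}
We have to show that the class $\gamma\in H^2_{\text{\'et}}(\cC,J)$ of the gerbe of Theorem \ref{DG} is zero.

\subsubsection*{Step 1: The class $\gamma$ is 2-torsion}
Let $\theta$ be an automorphism of $G$ which acts on $T$ by inversion. Extending the structure group by $\theta$ transforms an abstract Higgs bundle into another one, and it gives a bijection between the two cameral covers. On the abstract Cartan subgroup, $\theta$ acts by $-w_0$, where $w_0$ is the longest element of $W$. After composing with the action of $w_0$, the bijection is therefore $W$-equivariant. We get a self-equivalence of the gerbe which acts on $J$ by inversion. Thus $\gamma=-\gamma$.

Since $J$ is smooth with connected fibres, multiplication by 2 is an \'etale surjection of $J$. So $\gamma$ comes from $H^2_{\text{\'et}}(\cC,J[2])$. The sheaf $J[2]$ is constructible, and (\ref{exp}) identifies it with $\sP/2\sP$. By Artin's comparison theorem, it suffices to prove that $H^2(\cC,\sP/2\sP)=0$ in the classical topology.

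\subsubsection*{Step 2: The group $H^2(\cC,\sP/2\sP)$ vanishes}
In this step, constant coefficients are in $\mathbb F_2$. The classes $1,h,h^2$ define a morphism
$$\mathbb F_2\oplus\mathbb F_2[-2]\oplus\mathbb F_2[-4]\to Rp_*\mathbb F_2.$$
Multiplication by $h^2,h,1$, followed by the trace map, gives a morphism in the opposite direction. The composition is triangular with diagonal entries $3$, so it is invertible. By Lemma \ref{direct}, the complementary summand of $Rp_*\mathbb F_2$ is $(\sP/2\sP)[-2]$. Hence
\begin{equation}\label{split}
H^4(\cS_\cC)\simeq H^4(\cC)\oplus H^2(\cC)\oplus H^0(\cC)\oplus H^2(\cC,\sP/2\sP).
\end{equation}
The varieties $\cC$ and $\cS_\cC$ are open in vector bundles over $\check\bP^4$ and $\bP(\mathcal V)$ respectively. Both complements have codimension at least 3, so their removal does not change cohomology in degrees at most 4. Thus $H^4(\cS_\cC)=H^4(\bP(\mathcal V))$ has dimension 3, and each of the first three summands in (\ref{split}) has dimension 1. The last summand is therefore zero.
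\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Pencils of cubic surfaces through $X$}

Write $X=\{q=v=0\}$, where $q$ is a quadratic form of rank 4 and $v$ is a cubic form. Let $(\Pi_t)_{t\in\bP^1}$ and $(\Pi'_s)_{s\in\bP^1}$ be the two families of planes in the quadric. We set $F_t:=X\cap\Pi_t$ and $F'_s:=X\cap\Pi'_s$, and we let $\pi:X\to\bP^1$ be the fibration with fibres $F_t$. The hyperplane class of $X$ is $H=f+f'$, and $f\cdot f'=3$.

Let $\bA^5$ be the space of linear forms on $\C^5$. For $b=(\ell,s)\in\bA^5\times\bP^1$, consider the cubic threefold
$$V_\ell:=\{v+\ell q=0\}\supset X.$$
Let $\cS_b$ be its blow-up along $F'_s$, with exceptional divisor $D=F'_s\times\bP^1$. The hyperplanes through $\Pi'_s$ are the spans $\langle\Pi_t,\Pi'_s\rangle$. They define a fibration $p:\cS_b\to\bP^1$ in cubic surfaces $S_t$. The strict transform of $X$ is isomorphic to $X$, and it meets $S_t$ in the plane section $F_t$.

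\begin{lem}\label{general}
We have $\Pic X=\Z f\oplus\Z f'$. Moreover, there is a dense open set $B\subset\bA^5\times\bP^1$ such that for all $b\in B$:
\begin{itemize}
\item[(i)] $V_\ell$ and $F'_s$ are smooth, and $p$ is a Lefschetz pencil with monodromy group $W$;
\item[(ii)] $F_t$ is smooth whenever $S_t$ is singular;
\item[(iii)] for general $t$, the period of $(S_t,F_t)$ takes pairwise distinct non-zero values on the $72$ roots.
\end{itemize}
\end{lem}
\begin{proof}
The triples formed by a cubic threefold, a plane, and a quadric containing that plane make up an irreducible family. Its general quadric has rank 4. We may therefore choose the cubic and the plane first, and then (i) is classical.

The quadrics through the plane cut out the system $|2H-D|=|-K_{\cS_b}|$ on the Fano threefold $\cS_b$. This system has no base points, and it restricts to the complete system of plane sections on each $S_t$. So (ii) follows from Bertini's theorem. Property (iii) holds because $(S_t,F_t)$ is a general pair. Finally, a very general anticanonical surface in a general member of a family of Fano threefolds has the Picard group of the threefold \cite{Bea}.
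\end{proof}

In particular $X$ has no class of square $-2$, and all the curves $F_t$ are integral. The Jacobian fibration of $\pi$ is a K3 surface of Picard number 2 with a section, so its Mordell--Weil group is trivial (see \cite[Chapter 11]{HuyK3}).

\subsection{Construction of the bundles}\label{construction}

Let $b\in B$. Restricting $v+\ell q$ to the hyperplanes of the pencil gives a morphism $\bP^1\to\cC$. We pull back $\widetilde\cC$, $J$ and $E_0$ along it, and keep the names $J$ and $E_0$. By Lemma \ref{general} (i), the resulting cameral cover $C\to\bP^1$ is a smooth connected curve. By (ii), the surface $\widetilde X:=X\times_{\bP^1}C$ is smooth, and $X$ lies in the complement $\cS_b^\circ$ of the nodes of the fibres of $p$.

A point $e\in F'_s$ defines the section $\{e\}\times\bP^1$ of $\cS_b^\circ\to\bP^1$, which we also call $e$. The smooth threefold $\cS_b^\circ\times_{\bP^1}C$ contains 27 divisors swept out by the lines of the fibres, and their classes generate $I$. Its fibres over $C$ are integral and have only constant regular functions. Hence, for each $\lambda\in I$, there is a line bundle $L_\lambda$ of class $\lambda$ on the generic fibre with a trivialization along $e$, and it is unique up to unique isomorphism. By uniqueness, the bundles $L_\lambda$ with $\lambda\in R$ form a $W$-equivariant $T$-torsor.

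\begin{lem}
The equivariant sections of this torsor form a $J$-torsor $\cL_e$ on $\cS_b^\circ$.
\end{lem}
\begin{proof}
By Remark \ref{sign}, we only need equivariant sections to exist locally. This is clear where $W$ acts freely. Near a point fixed by $s_\alpha$, such a section exists if and only if $s_\alpha$ has a fixed point in the fibre of the torsor. The obstruction lies in the finite group $H^1(\langle s_\alpha\rangle,T)$, so it is locally constant on the fixed locus of $s_\alpha$. Each component of this locus is the smooth part of a nodal fibre. It meets the section $e$, along which the torsor is equivariantly trivial.
\end{proof}

For a second point $e'\in F'_s$, the normalization gives
\begin{equation}\label{change}
\cL_{e'}\simeq\cL_e\otimes p^*(e'^*\cL_e)^{-1}.
\end{equation}

\begin{defi}
Let $\xi$ be a $J$-torsor on $\bP^1$. We denote by $E(b,e,\xi)$ the abstract Higgs bundle on $X$ obtained by twisting $\pi^*E_0$ by the $J$-torsor $\cL_e|_X\otimes\pi^*\xi$.
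\end{defi}

Let $E=E(b,e,\xi)$. By Theorem \ref{DG}, the pull-back of $\ad E$ to $\widetilde X$ has a filtration whose quotients are $\cO^6$ and the 72 bundles $L_\alpha$, each twisted by a line bundle from $C$. For general $t$ the fibres of $\fc$ along $F_t$ are Cartan subalgebras, so
\begin{equation}\label{fibre}
\ad E|_{F_t}=\cO^6\oplus\bigoplus_\alpha L_\alpha|_{F_t}.
\end{equation}
The first summand is the restriction of $\fc=\pi^*\Lie J$.

\subsection{Charge and stability}

\begin{prop}\label{charge}
We have $c_2(\ad E)=168$. That is, $E$ has charge $7$.
\end{prop}
\begin{proof}
The 27 families of lines meet $\widetilde X$ in sections $\sigma_1,\dots,\sigma_{27}$ of $\widetilde X\to C$. Each has self-intersection $-\chi(\cO_{\widetilde X})=-2|W|$. Their sum is the pull-back of $\Theta|_X$, where $\Theta\subset\cS_b$ is the union of the lines in the fibres.

The lines of $V_\ell$ meeting $\Pi'_s$ form a hyperplane section of the Fano surface, which has degree 45 \cite{CG}. They thus sweep out a surface of class $15H$ in $V_\ell$. The 27 lines of a cubic surface add up to $9h$, so $\Theta$ has class $15H-6D$. On $X$ we find
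$$\Theta\cdot H=15\cdot6-6\cdot3=72.$$

Let $\mu_1,\dots,\mu_{27}\in R\otimes\Q$ be the orthogonal projections of the classes of the lines. The linear map $\lambda\mapsto c_1(L_\lambda|_{\widetilde X})$ sends $\mu_i$ to $\sigma_i-H/3$, up to a multiple of the fibre class. Such multiples do not affect the square of a class of fibre degree zero. We compute
$$\sum_i(\sigma_i-H/3)^2=|W|\Big(-54-\frac23\cdot72+\frac{27\cdot6}{9}\Big)=-84\,|W|.$$
The tensors $\sum_\alpha\alpha\otimes\alpha$ and $\sum_i\mu_i\otimes\mu_i$ are $W$-invariant, hence proportional. Since $\alpha^2=-2$ and $\mu_i^2=-4/3$, the first is 4 times the second. Therefore
$$|W|\,c_2(\ad E)=-\frac12\sum_\alpha c_1(L_\alpha|_{\widetilde X})^2=168\,|W|.\qedhere$$
\end{proof}

\begin{prop}\label{stable}
There is a constant $N_0$ such that, for all $(b,e,\xi)$ and all real $N\geq N_0$, the bundle $\ad E$ is slope-stable for $f'+Nf$.
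\end{prop}
\begin{proof}
Since $(af+a'f')^2=6aa'$, there are only finitely many walls. So all the classes $f'+Nf$ with $N\geq N_0$ lie in one chamber, and it suffices to prove stability for some large $N$ depending on $E$.

Let $A\subset\ad E$ be a saturated subsheaf of rank between 1 and 77. The bundle (\ref{fibre}) is polystable of degree zero, so $c_1(A)\cdot f\leq0$. The degrees $c_1(A)\cdot H$ are bounded above. Hence, for large $N$, no subsheaf with $c_1(A)\cdot f<0$ destabilizes $\ad E$.

Assume that $c_1(A)\cdot f=0$. For general $t$, the restriction $A|_{F_t}$ is then a direct summand of (\ref{fibre}). By Lemma \ref{general} (iii), it is the sum of a trivial subbundle of $\cO^6$ and of some of the $L_\alpha$. The set of roots which occur is invariant under the monodromy group $W$, so it is empty or contains all roots. The orthogonal complement of $A$ for the Killing form has the same first Chern class as $A$. Replacing $A$ by it if necessary, we may assume that no root occurs.

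Then $A=\pi^*A_0$ for a non-zero subbundle $A_0\subset\Lie J$. We have $H^0(\bP^1,\Lie J)=\ft^W=0$, so $\deg A_0<0$. Thus $A$ has negative slope.
\end{proof}

The bundles $E(b,e,\xi)$ are therefore points of $\cM$. By (\ref{dimension}), this space is smooth of dimension 12.

\subsection{The Prym variety}

Let $\cP_b$ be the identity component of the group $H^1(\bP^1,J)$ of $J$-torsors. We write $\Jac$ both for the Jacobian of a curve and for the intermediate Jacobian of a threefold.

\begin{prop}\label{Prym}
\begin{itemize}
\item[(i)] There is an isomorphism $\cP_b\simeq\Jac(V_\ell)\times\Jac(F'_s)$ which depends algebraically on $b$.
\item[(ii)] Under this isomorphism, the torsor $e'^*\cL_e$ corresponds to $(0,\pm(e'-e))$.
\end{itemize}
\end{prop}
\begin{proof}
By (\ref{exp}), the group $\cP_b$ is the quotient of $H^1(\bP^1,\Lie J)$ by the image of $H^1(\bP^1,\sP)$. Lemma \ref{direct} and the Leray spectral sequence give $H^3(\cS_b,\Z)=H^1(\bP^1,\sI)$. The map $H^2(\bP^1,\Z h)\to H^2(\bP^1,\sI)$ is injective, as one sees by pairing with $h$. So (\ref{IP}) yields an isomorphism
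\begin{equation}\label{lattice}
H^3(\cS_b,\Z)\simeq H^1(\bP^1,\sP).
\end{equation}
Rationally, the right hand side is $(H^1(C,\Q)\otimes P)^W$, and its $(0,1)$-part is $H^1(\bP^1,\Lie J)$. Up to a rational factor, the inverse of (\ref{lattice}) is induced by the families of lines over $C$, which are algebraic correspondences. Hence (\ref{lattice}) is an isomorphism of Hodge structures up to a Tate twist.

It follows that $\cP_b\simeq\Jac(\cS_b)$, and the blow-up formula gives the product decomposition. The identifications are flat in $b$. An isomorphism of polarizable integral variations of Hodge structure of weight one is induced by an isomorphism of abelian schemes \cite[4.4.3]{Del}. This proves (i).

The morphism $u:F'_s\to\cP_b$ given by $e'\mapsto e'^*\cL_e$ sends $e$ to zero. To prove (ii), we compute its action on rational homology. Let $c\in H^2(\cS_b^\circ,\sP)$ be the Chern class of $\cL_e$ given by (\ref{exp}). Since $u$ classifies the torsor $\cL_e|_D$, the map
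$$u_*:H_1(F'_s)\to H^1(\bP^1,\sP)$$
is the K\"unneth component of $c|_D$ of bidegree $(1,1)$.

Let $U\subset\bP^1$ be the set of regular values of $p$, and let $x\in H^1_c(U,\sR)$. On a smooth fibre, pairing with $c$ is the inclusion $R\subset H^2(S_t,\Z)$. So $c\cup p^*x\in H^3(\cS_b)$ is the class which corresponds to $x$ in the Leray spectral sequence, and such classes span $H^3(\cS_b,\Q)$. For a loop $\delta$ in $F'_s$ we obtain
$$\langle u_*\delta,x\rangle=\pm\int_{\delta\times\bP^1}c\cup p^*x.$$
Thus, up to a fixed sign, $u_*\delta$ is Poincar\'e dual to $\delta\times\bP^1$. The map $\delta\mapsto\delta\times\bP^1$ is the inclusion of the second summand in the blow-up formula, which proves (ii).
\end{proof}

\subsection{Recovering the parameters from the bundle}

Let $\cJ$ be the total space of the family of intermediate Jacobians $\Jac(V_\ell)$, taken over those $\ell\in\bA^5$ for which $V_\ell$ is smooth. It is smooth and irreducible of dimension 10. A point $e\in X$ lies on a unique curve $F'_s$. Hence the triples $(b,e,\xi)$ with $b\in B$, $e\in F'_s$ and $\xi\in\Jac(V_\ell)\subset\cP_b$ form a dense open subset
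$$\Omega\subset X\times\cJ.$$
The bundle $E_0$ is defined on all of $\cC$, and the line bundles $L_\lambda$ are canonical. So the construction of Section \ref{construction} works in families and defines a morphism $\Phi:\Omega\to\cM$.

\begin{prop}\label{open}
The morphism $\Phi$ is an open immersion.
\end{prop}
\begin{proof}
Both spaces are smooth of dimension 12, so it suffices to prove that $\Phi$ is injective. Let $\varphi:E(b,e,\xi)\to E(b',e',\xi')$ be an isomorphism of $G$-bundles, where $b'=(\ell',s')$.

\subsubsection*{Step 1: We have $b=b'$}
By Lemma \ref{general} (iii), the restriction of $\fc$ to a general fibre is the subsheaf of (\ref{fibre}) generated by global sections. So $\varphi$ preserves $\fc$ and is an isomorphism of abstract Higgs bundles. It induces an isomorphism of cameral covers of $X$. As $\pi$ has connected fibres, this isomorphism comes from an equivariant isomorphism $\iota:C\to C'$ over $\bP^1$. Under $\iota$, the periods of the two families of marked pairs agree.

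We apply Lemma \ref{Torelli} at the generic point of $C$. By uniqueness, the resulting isomorphism descends to an isomorphism between the generic fibres of $\cS_b$ and $\cS_{b'}$ over $\C(\bP^1)$. On the generic fibre of $\pi$ it is a translation, hence the identity, since the Mordell--Weil group is trivial.

Cubic surfaces with at most nodes are stable in the sense of geometric invariant theory, and the action of $\mathrm{PGL}_4$ on the stable locus is proper. So the isomorphism extends to an isomorphism $\cS_b\to\cS_{b'}$ over $\bP^1$, which is the identity on $X$.

The nef cone of $\cS_b$ is spanned by $H$ and by the fibre class $H-D$. Hence this isomorphism preserves $H$ and $D$. Since $D\cap X=F'_s$, we get $s=s'$. We also get a linear isomorphism $V_\ell\to V_{\ell'}$ which fixes $X$ pointwise. It is the identity, because $X$ is irreducible and spans $\bP^4$. So $\ell=\ell'$, and $\iota$ is the identity as well.

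\subsubsection*{Step 2: We have $(e,\xi)=(e',\xi')$}
By Step 1, $\varphi$ is an isomorphism in the gerbe attached to $\widetilde X\to X$. Therefore the $J$-torsors $\cL_e|_X\otimes\pi^*\xi$ and $\cL_{e'}|_X\otimes\pi^*\xi'$ are isomorphic. Since $J$ is affine over $\bP^1$ and $\pi_*\cO_X=\cO_{\bP^1}$, pull-back by $\pi$ is injective on $J$-torsors. By (\ref{change}), we get $\xi'-\xi=e'^*\cL_e$ in $\cP_b$. Proposition \ref{Prym} (ii) now gives $\xi=\xi'$ and $e=e'$.
\end{proof}

Let $M$ be the connected component of $\cM$ which contains $\Phi(\Omega)$. It is birational to $X\times\cJ$.

\subsection{The second factor}

We use the following two results.

\begin{thm}[\cite{LSV}]\label{LSV}
Let $Z$ be a general cubic fourfold. The family of intermediate Jacobians of its smooth hyperplane sections has a smooth projective compactification which is a hyperk\"ahler manifold of OG10 type.
\end{thm}

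\begin{thm}[\cite{KLSV}]\label{KLSV}
Let $\mathscr Y\to\Delta$ be a projective morphism to a disc whose general fibre is a hyperk\"ahler manifold. Assume that some component of the central fibre is not uniruled. Then, after a finite base change, $\mathscr Y$ is bimeromorphic over the disc to a smooth proper family of projective hyperk\"ahler manifolds.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{open}, it remains to show that $\cJ$ is birational to a manifold of OG10 type. The product $X\times\cJ$ is not uniruled by Lemma \ref{uniruled}, so $\cJ$ is not uniruled.

The threefolds $V_\ell$ are the hyperplane sections $\{x_5=\ell\}$ of the singular cubic fourfold
$$Z_0:=\{v+x_5q=0\}\subset\bP^5.$$
Choose a general pencil $(Z_\tau)$ of cubic fourfolds through $Z_0$. The intermediate Jacobians of the smooth hyperplane sections of the $Z_\tau$ form a variety which is smooth over the $\tau$-line. Its fibre over $0$ is birational to $\cJ$.

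After a finite base change, Theorem \ref{LSV} gives a birational model $\mathscr Y$ of this variety which is projective over the base and has general fibre of OG10 type. By blowing up inside the central fibre, we may assume that this fibre has a component of multiplicity one birational to $\cJ$.

Theorem \ref{KLSV} then provides a smooth family $\mathscr Y'$. Let $Y$ be its central fibre. A divisor which is exceptional over the manifold $\mathscr Y'$ is uniruled. So the component birational to $\cJ$ is not contracted, and it is birational to $Y$. The general fibre of $\mathscr Y'$ is birational to a manifold of OG10 type, hence of OG10 type by \cite{Huy03}. The same is therefore true of $Y$.
\end{proof}

\section{Application to instantons}\label{appli}

\subsection{Instantons along twistor lines}

Let $g$ be a Ricci-flat metric on a K3 surface and let $\mathsf E$ be a $K$-bundle on it. We denote by $\cM(g,\mathsf E)$ the moduli space of anti-self-dual connections on $\mathsf E$ with holonomy $K$.

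Choose any complex structure in the twistor family of $g$. By the Kobayashi--Hitchin correspondence (\cite{AB}, \cite{LT}), the space $\cM(g,\mathsf E)$ is homeomorphic to the moduli space of holomorphic $G$-bundles of topological type $\mathsf E$ whose adjoint bundle is slope-stable for the K\"ahler class of $g$. Indeed, the holonomy group is connected, so it acts irreducibly on the Lie algebra of $G$ exactly when it equals $K$.

We will use the following connectedness statement; see \cite[Proposition 3.7]{Huy12} and \cite[Section 2.6]{MR}. Perego and Toma used chains of twistor lines in a similar way for vector bundles \cite{PT}.

\begin{lem}\label{chain}
Consider two marked K3 surfaces with trivial Picard group in the same connected component of the moduli space of marked K3 surfaces. They are joined by a finite chain of twistor families, in which consecutive families share a marked fibre with trivial Picard group.
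\end{lem}

\begin{prop}\label{invariance}
Let $g_1$ and $g_2$ be generic Ricci-flat metrics on marked K3 surfaces in the same component. Let $\mathsf E_1$ and $\mathsf E_2$ be $K$-bundles whose characteristic classes correspond under the markings. Then $\cM(g_1,\mathsf E_1)$ and $\cM(g_2,\mathsf E_2)$ are homeomorphic.
\end{prop}
\begin{proof}
A very general fibre of the twistor family of a generic metric has trivial Picard group. By Lemma \ref{chain}, we may thus assume that $g_1$ and $g_2$ are K\"ahler for one complex structure with trivial Picard group. All coherent sheaves then have degree zero. So a bundle is slope-stable if and only if it has no subsheaf of intermediate rank, and this condition does not involve the metric.
\end{proof}

\subsection{Proof of Theorem \ref{instantons}}

A $K$-bundle on a K3 surface is determined by its charge and by the obstruction $w\in H^2(X,\Z/3)$ to lifting it to the universal cover of $K$. The charges of bundles with the same $w$ differ by integers. Let $\Lambda$ be the K3 lattice, and let $O^+(\Lambda)$ be the group of isometries which preserve the components of the moduli space of marked K3 surfaces.

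\begin{lem}\label{orbit}
The non-zero classes $w\in\Lambda/3\Lambda$ of bundles with integral charge form a single orbit under $O^+(\Lambda)$.
\end{lem}
\begin{proof}
Lift $w$ to a primitive vector $x\in\Lambda$. From the line bundle of class $x$ and a suitable minuscule coweight we obtain a $K$-bundle with obstruction $w$. This coweight takes the value $\pm1$ on 32 roots and vanishes on the others. So the bundle has charge $-16x^2/24$. Integrality forces $x^2=6m$ for some $m\in\Z$.

The group $O^+(\Lambda)$ acts transitively on the primitive vectors of given square (see \cite[Chapter 14]{HuyK3}). We may therefore assume that $x=x_1+3mx_2$, where $x_1,x_2$ is the standard basis of a fixed hyperbolic plane. Then $w$ is the class of $x_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{instantons}]
Let $N\geq N_0$ be irrational and let $g$ be the Ricci-flat metric on $X$ in the class $f'+Nf$. No non-zero element of $\Pic X$ is orthogonal to this class, so $g$ is generic. The class lies in the chamber used in Theorem \ref{main}. Hence $M$ is homeomorphic to a component of $\cM(g,\mathsf E)$, for some $K$-bundle $\mathsf E$ of charge 7.

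We claim that $\mathsf E$ does not lift to the universal cover of $K$. Otherwise, a point of $M$ and the representation of dimension 27 would give a stable vector bundle with $c_1=0$ and $c_2=168/4=42$. Its Euler characteristic would be $54-42>0$. So this bundle or its dual would have a section, contradicting stability.

By Lemma \ref{orbit}, any other non-liftable bundle of charge 7 corresponds to $\mathsf E$ under suitable markings in the same component. We conclude with Proposition \ref{invariance}. The last assertion of the theorem follows from Theorem \ref{main}.
\end{proof}

\end{document}
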